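# Horseshoes on every low energy level of a generic natural Hamiltonian system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a closed Riemannian manifold of any dimension $d\ge2$. We prove that, for a generic potential, every sufficiently low energy level of the natural Hamiltonian system contains both a horseshoe and a positive-measure set of invariant tori. This holds for Baire-generic smooth potentials, for Baire-generic real-analytic potentials, and almost surely for Gaussian random potentials with full support. The main tool is a Kupka–Smale theorem that covers brake orbits and holds on all regular energy levels simultaneously.

## 1. Introduction

Let $(M,g)$ be a smooth closed Riemannian manifold of dimension $d=n+1\ge2$. For $V\in C^\infty(M)$ put
$$H_V(q,p)=\tfrac12|p|_g^2+V(q),\qquad \Sigma_{V,h}=H_V^{-1}(h)\subset T^*M .$$
Write $\varphi_t$ for the flow, $\pi:T^*M\to M$ for the projection, and $R(q,p)=(q,-p)$, so that $R\varphi_t=\varphi_{-t}R$. A level is *regular* if $h$ is a regular value of $V$. An orbit $O$ is *symmetric* if $RO=O$. Symmetric periodic orbits are also called brake orbits.

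A level *contains a horseshoe* if it contains a hyperbolic periodic orbit with a homoclinic orbit that is transverse within the level. By the Smale–Birkhoff theorem, the level then has positive topological entropy. It also has at least $e^{cT}$ hyperbolic periodic orbits of period at most $T$, for some $c>0$ and all large $T$.

### Previous results

The best result I know on generic low-energy dynamics is due to Enciso, Garzón and Peralta-Salas [EGP], who build on Markus and Meyer [MM]. On the flat torus $\mathbb T^2$, for each $N_0$ and a generic smooth $V$, every sufficiently low level contains a positive-measure set of invariant tori and at least $N_0$ hyperbolic periodic orbits. They leave the existence of transverse homoclinic orbits open, noting that the splitting of separatrices is exponentially small.

Other results concern one prescribed energy, or higher energies.

* Oliveira [O], Rifford–Ruggiero [RR] and Carballo–Miranda [CM] study Kupka–Smale properties, jets of return maps and their dynamical consequences for generic potentials on one prescribed level. Bernard [Be] pointed out that the underlying perturbation arguments omit brake orbits. He proved that all periodic orbits on one prescribed level are generically nondegenerate. See also Rademacher [R].
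* Contreras, Miranda and Perona [CMP] obtain positive entropy by $C^2$-small changes of the potential, on a prescribed level above $\max V$.
* Enciso, Peralta-Salas and Romaniega [EPR] find chaos for random potentials on tori in some interval of energies. Their result does not cover low energies.

### New results

Call a closed set $Y\subset C^\infty(M)$ *thin* if, for some $c\ge1$, there is a nonempty open set of tuples $W\in C^\infty(M)^c$, called *probes*, such that
$$\operatorname{Leb}\{s\in\mathbb R^c:\ V+s\cdot W\in Y\}=0\qquad\text{for every }V\in C^\infty(M).$$
A set is *negligible* if it is contained in a countable union of thin sets. This is a variant of the notion of shyness in [HSY].

**Theorem 1.** *Every $V$ outside a negligible set is a Morse function for which there is $\delta=\delta(V)>0$ with the following property. Let $q_0$ be a critical point of $V$ of index at most $d-2$, and let $h$ be any energy in $(V(q_0),V(q_0)+\delta)$.*

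1. *The level $\Sigma_{V,h}$ contains a horseshoe. In particular, it has positive topological entropy and exponentially many hyperbolic periodic orbits.*
2. *If $q_0$ is a local minimum, $\Sigma_{V,h}$ also contains a set of quasi-periodic invariant $d$-tori of positive Liouville measure.*

Taking $M=\mathbb T^2$ and $q_0$ a global minimum gives the main theorem of [EGP] for all $N_0$ at once, together with the horseshoes left open there. As in the proof in [EGP], the threshold $\delta$ depends on $V$. Theorem 1 also allows any manifold, metric and dimension, and it applies near saddle-centres.

The notion of genericity is stronger as well.

* Let $E$ be a Fréchet space continuously and densely embedded in $C^\infty(M)$. A thin set has a probe in $E^c$, so it meets $E$ in a closed set with empty interior. Thus Theorem 1 holds on a **residual subset of $E$**. One may take $E=C^\infty(M)$ or, on $\mathbb T^d$, the **real-analytic** potentials with a bounded holomorphic extension to a fixed strip.
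* Let $\mu$ be a Gaussian measure on $C^\infty(M)$ with full support. Its Cameron–Martin space is dense, so it contains a probe for any thin $Y$. Fubini gives $\int\mu(Y-s\cdot W)\,ds=0$, and quasi-invariance gives $\mu(Y)=0$. Thus Theorem 1 holds **$\mu$-almost surely**.

The proof never estimates a splitting. We show that two distinct degenerate orbits on the same level are a codimension-two event, which the single parameter $h$ generically avoids (Theorem 2). Hence at every low energy at least one of two normal modes is nondegenerate, and this forces a horseshoe nearby (Theorem 3).

We use without proof the standard theory of invariant manifolds and Birkhoff normal forms, the inclination lemma and the Morse inequalities. The KAM and Aubry–Mather theorems are stated where they are needed.

## 2. Exceptional orbits and the proof of Theorem 1

Periodic orbits are always taken with their minimal period. In Darboux coordinates on a section inside the level, the return map is a symplectic germ $P$ at $0\in\mathbb R^{2n}$. Let $L=DP(0)$ have eigenvalues $\lambda_1^{\pm1},\dots,\lambda_n^{\pm1}$, the *multipliers*, and set
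$$\Delta(L)=\prod_{k\in\mathbb Z^n,\ 0<|k|_1\le4}(\lambda^k-1).$$
This expression is invariant under permutations and inversions of the $\lambda_j$, so it is a real polynomial function on $\mathrm{Sp}(2n,\mathbb R)$.

Suppose $\Delta(L)\ne0$. Then the multipliers are simple. Let $\eta_j^\pm$ be complex symplectic eigencoordinates, and write $X_F$ for the Hamiltonian vector field of $F$. A symplectic change of variables, tangent to the identity and determined by the 2-jet of $P$, gives
$$P=L\circ(\mathrm{id}+X_Q)+O(|z|^4)$$
with $Q$ a quartic form. A second change replaces $Q$ by $\langle Q\rangle$, the part of $Q$ that is a quadratic form in the products $\eta_j^+\eta_j^-$. This is the Birkhoff normal form.

Let $E^c=E_1\oplus\dots\oplus E_m$ be the sum of the symplectic planes belonging to multipliers of modulus one. On $E_j$ take action-angle variables $(\theta_j,I_j)$ for $L$, with $\theta_j\in\mathbb T=\mathbb R/\mathbb Z$. The restriction $\langle Q\rangle|_{E^c}$ is the $\theta$-average of $Q|_{E^c}$. It has the form $\frac12AI\cdot I$, and the symmetric matrix $A$ is the *twist matrix*. It is a symplectic invariant up to the ordering of the planes. The construction shows that $\det A$ depends smoothly on the 3-jet of $P$, and that:

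**(T)** If $F$ is a quartic form, replacing $P$ by $P\circ(\mathrm{id}+X_F+O(|z|^4))$ adds to $A$ the Hessian in $I$ of the $\theta$-average of $F|_{E^c}$.

A *connecting orbit* is a nonperiodic orbit in $W^u(\gamma_-)\cap W^s(\gamma_+)$, where $\gamma_\pm$ are hyperbolic periodic orbits, possibly equal.

**Definition.** An orbit is *exceptional* if it is one of the following:

* a periodic orbit with $\Delta=0$;
* a periodic orbit with $\Delta\neq0$, $m\ge1$ and $\det A=0$;
* a connecting orbit along which $W^u(\gamma_-)$ and $W^s(\gamma_+)$ are not transverse in the level.

**Theorem 2.** *For $V$ outside a negligible set, the following holds on every regular level: if $O_1$ and $O_2$ are exceptional orbits in that level, then $O_2=O_1$ or $O_2=RO_1$.*

**Theorem 3.** *Suppose a regular level contains only finitely many exceptional orbits. Let $\gamma$ be a periodic orbit in it that is neither hyperbolic nor exceptional. Then every neighbourhood of $\gamma$ in the level contains a horseshoe.*

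Together they give a statement that is not restricted to low energy.

**Corollary 4.** *For $V$ outside a negligible set, every regular level with two nonhyperbolic periodic orbits $\gamma_1$ and $\gamma_2\notin\{\gamma_1,R\gamma_1\}$ contains a horseshoe.*

At a critical point of $V$, write the eigenvalues of the Hessian with respect to $g$ as $\omega_1^2,\dots,\omega_d^2$, with $\omega_j\in\mathbb R\cup i\mathbb R$. The next lemma is proved in Section 3.

**Lemma 5.** *For $V$ outside a negligible set, at every critical point the numbers $\omega_1,\dots,\omega_d$ are linearly independent over $\mathbb Q$. In particular, $V$ is Morse.*

**Proof of Theorem 1.** Let $V$ satisfy Theorem 2 and Lemma 5. There are finitely many critical points, so it suffices to treat one $q_0$. Levels slightly above $V(q_0)$ are regular. Since the index is at most $d-2$, we may assume $\omega_1,\omega_2>0$.

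Use normal coordinates at $q_0$ that diagonalize the Hessian, and put $\varepsilon^2=h-V(q_0)$. The Hamiltonian
$$\varepsilon^{-2}\big(H_V(\varepsilon q,\varepsilon p)-V(q_0)\big)$$
extends smoothly to $\varepsilon=0$, where it equals $\frac12\sum(p_k^2+\omega_k^2q_k^2)$. Its level $1$ corresponds to $\Sigma_{V,h}$.

At $\varepsilon=0$ and for $j=1,2$, this level contains the $j$-th normal mode. Its period is $2\pi/\omega_j$ and its multipliers are $\exp(\pm2\pi i\omega_k/\omega_j)$, $k\ne j$. The multipliers are simple and different from $1$. So the two modes continue to periodic orbits $\gamma_1(h),\gamma_2(h)$ for all small $\varepsilon$.

Simple eigenvalues of modulus one of a real symplectic matrix remain on the unit circle under perturbation. Hence both orbits are nonhyperbolic. If $q_0$ is a minimum, all their multipliers have modulus one. Their periods differ, so they are neither equal nor related by $R$.

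By Theorem 2, one of the two orbits is not exceptional, and the level contains at most two exceptional orbits. Theorem 3 gives part 1.

For part 2 we use the KAM theorem for elliptic fixed points ([Ar, Appendix 8]; see [P, D] for the smooth case). It states that if a $C^\infty$ symplectic germ has $m=n$, $\Delta\neq0$ and $\det A\ne0$, then every neighbourhood of the fixed point contains a positive-measure set of quasi-periodic invariant $n$-tori. Apply this to the nonexceptional mode and saturate the tori by the flow. ∎

## 3. A criterion for negligibility

Call a smooth germ $\phi:(\mathbb R^c,0)\to(\mathbb R^c,0)$ *finite* if $\mathbb R[[s]]/(\phi)$ is finite-dimensional. Here $(\phi)$ is the ideal generated by the Taylor series of the components. We need two examples.

**(F1)** Let $\phi(a,s)=(C(a,s),\sigma(a,s))$, with $a,C\in\mathbb R^{c-1}$ and $s,\sigma\in\mathbb R$. Suppose that $C(0,s)\equiv0$, that $\partial_aC(0,0)$ is invertible, and that $\sigma(0,s)$ has nonzero Taylor series. Then $\phi$ is finite. Indeed $(C)=(a)$, so the quotient is $\mathbb R[[s]]/(\sigma(0,s))$.

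**(F2)** If $\phi_1(s_1)$ and $\phi_2(0,s_2)$ are finite, so is $(\phi_1(s_1),\phi_2(s_1,s_2))$. Indeed, in the quotient the components of $s_1$ are nilpotent, and then so are those of $s_2$.

We call a map on an open subset of $C^\infty(M)\times\mathbb R^e$ *smooth* if all its iterated directional derivatives exist and are jointly continuous in the point and the directions. Flows, transition maps, their jets, and local invariant manifolds of hyperbolic periodic orbits depend smoothly on $V$ in this sense.

**Lemma 6.** *Let $\Phi$ be a smooth $\mathbb R^c$-valued map near $(V_0,w_0)\in C^\infty(M)\times\mathbb R^e$, with $\Phi(V_0,w_0)=0$ and $e<c$. Suppose that $s\mapsto\Phi(V_0+s\cdot W^0,w_0)$ is finite for some $W^0\in C^\infty(M)^c$. Then there are neighbourhoods $B$ of $V_0$ and $D$ of $w_0$ such that*
$$Y=\{V\in B:\ \Phi(V,w)=0\text{ for some }w\in D\}$$
*is thin.*

*Proof.* We first check that finiteness is an open condition among germs vanishing at $0$. Let $\mathfrak m$ be the maximal ideal of $\mathbb R[[s]]$ and put
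$$\mu_j(\phi)=\dim\mathbb R[[s]]/\big((\phi)+\mathfrak m^{j+1}\big).$$
This is upper semicontinuous in the $j$-jet of $\phi$. If $\dim\mathbb R[[s]]/(\phi^0)=k$, then all nearby $\phi$ satisfy $1=\mu_0\le\dots\le\mu_k\le k$. Two consecutive terms coincide, so $\mathfrak m^j\subset(\phi)+\mathfrak m^{j+1}$ for some $j$. By Nakayama's lemma $\mathfrak m^j\subset(\phi)$, and $\phi$ is finite.

We can therefore choose a closed neighbourhood $B$, a compact neighbourhood $D$ and an open set $\mathcal W\ni W^0$ such that $s\mapsto\Phi(V+s\cdot W,w)$ is finite for every zero $(V,w)\in B\times D$ and every $W\in\mathcal W$. The set $Y$ is closed because $D$ is compact.

Fix $V\in C^\infty(M)$ and $W\in\mathcal W$. Put $G(s,w)=\Phi(V+s\cdot W,w)$, and let $X$ be the set of zeros of $G$ with $V+s\cdot W\in B$ and $w\in D$. In coordinates centred at any point of $X$, the ring $\mathbb R[[s,w]]/(G)$ becomes finite-dimensional after dividing by the $e$ coordinates $w$. So its Krull dimension is at most $e$.

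Let $Z\subset\mathbb R^{c+e}$ be a submanifold of dimension $r>e$. Then $G|_Z$ is not flat at any point of $X\cap Z$. Otherwise the above ring would surject onto a power series ring in $r$ variables. Hence, in a chart of $Z$, each point of $X\cap Z$ lies on one of the countably many hypersurfaces
$$\{\partial^\beta (G_i|_Z)=0,\ \ d\,\partial^\beta (G_i|_Z)\ne0\}\subset Z .$$
By descending induction on $r$, the set $X$ is covered by countably many submanifolds of dimension $e$. Since $e<c$, its projection to $\mathbb R^c$ has measure zero. ∎

The use of an open set of probes, which transfers compactly supported perturbations to the analytic category, follows an idea of Broer and Tangerman [BT]; see also [Cl].

**Proof of Lemma 5.** Fix $k\in\mathbb Z^d\setminus\{0\}$. Let $\Pi_k$ be the product of the sums $\sum_j\pm k_j\omega_{\varsigma(j)}$ over all signs and all permutations $\varsigma$. It is a nonzero symmetric polynomial in the $\omega_j^2$, hence a nonzero polynomial in the Hessian. In a chart put
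$$\Phi(V,q)=\big(dV(q),\ \Pi_k(\operatorname{Hess}V(q))\big)\in\mathbb R^{d+1}.$$
At a zero $(V_0,q_0)$, choose $d$ functions with independent differentials at $q_0$. Choose one more function $W$ with $dW(q_0)=0$ and $\Pi_k(\operatorname{Hess}(V_0+W)(q_0))\ne0$. By (F1), Lemma 6 applies. Since $C^\infty(M)\times M$ is second countable, countably many of the resulting neighbourhoods cover all zeros. Take the union over $k$. ∎

## 4. Local perturbations of the potential

Fix a regular level $\Sigma_{V_0,h_0}$. For a periodic or connecting orbit $O$, put $\widehat O=\overline O\cup R\overline O$. The next lemma is a variant of the discussion of neat times in [Be].

**Lemma 7.** *Let $O$ be a periodic or connecting orbit. Let $\mathcal K=\widehat O$, or let $\mathcal K=\widehat O\cup\widehat{O'}$ for another such orbit $O'$ with $O\not\subset\widehat{O'}$. Then there is $\zeta_0\in O$, with nonzero momentum, such that over a small neighbourhood of $\pi(\zeta_0)$ the set $\mathcal K$ consists only of one short arc of $O$ through $\zeta_0$ and the image of that arc under $R$.*

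*Proof.* The set $\mathcal K$ is compact, $R$-invariant and a finite union of orbits. The orbit $O$ is embedded and is open in $\mathcal K$.

Let $q(t)$ be the projection of $O$. Its velocity vanishes only at isolated times, because at those times $\ddot q=-\nabla V_0\neq0$. Let $\tilde q$ be the projection of any orbit in $\mathcal K$, possibly $O$ itself. Suppose that $q(t)=\tilde q(t')$ and $\dot{\tilde q}(t')\ne\pm\dot q(t)$. The two velocities have equal length, so they are linearly independent. Such pairs $(t,t')$ are therefore isolated, and there are countably many of them.

So for all but countably many $\zeta_0\in O$, the momentum is nonzero and the only points of $\mathcal K$ over $\pi(\zeta_0)$ are $\zeta_0$ and $R\zeta_0$. Compactness of $\mathcal K$ and openness of $O$ in $\mathcal K$ finish the proof. ∎

In this neighbourhood choose coordinates $(t,x)\in\mathbb R\times\mathbb R^n$ centred at $\pi(\zeta_0)$. We require that the projected arc is $\{x=0\}$, that $t$ increases along it, and that the $\partial_{x_j}$ are orthogonal to it. Let $y$ be the momentum conjugate to $x$, and put $z=(x,y)$. The arc is then $z=0$.

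For small $\tau>0$, let $S$ and $S'$ be the sections $\{t=0\}$ and $\{t=\tau\}$ of the level near the arc. For all $(V,h)$ near $(V_0,h_0)$, the variable $z$ is a Darboux coordinate on both.

For a small function $W$ supported in $\{0<t<\tau\}$ within the chart, let $T_W:S\to S'$ be the transition map of $V_0+W$ at energy $h_0$. Put
$$\psi_W=T_0^{-1}\circ T_W .$$

Near the arc, solve $H_{V_0}+v=h_0$ for the momentum conjugate to $t$, as $p_t=-\kappa(t,z,v)$. Orbits of $V_0+W$, parametrized by $t$, solve Hamilton's equations for $\kappa(t,z,W(t,x))$. Implicit differentiation gives $\partial_v\kappa=1/\dot t>0$. Fibrewise convexity gives $\partial_y^2\kappa>0$.

Let $\xi_t:\mathbb R^{2n}\to\mathbb R^n$ be the $x$-component of the unperturbed linearized flow from $0$ to $t$. It is surjective and has Lagrangian kernel. The block $\partial x(t')/\partial y(t)$ of the linearized flow equals $(t'-t)(\partial_y^2\kappa+O(\tau))$. So for small $\tau$,
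$$\ker\xi_t\cap\ker\xi_{t'}=0\qquad(0\le t<t'\le\tau).\tag{1}$$

A *perturbation of degree $k$* is a function
$$W(t,x)=\chi(x)\,u(t,x)\big/\partial_v\kappa(t,0,0).$$
Here $u$ is a homogeneous polynomial of degree $k\geq1$ in $x$ with coefficients in $C_c^\infty(0,\tau)$, and $\chi$ is a cutoff equal to $1$ near $0$. We have $\kappa(t,z,sW)-\kappa(t,z,0)=su+O(|s||z|^{k+1})$. Composing with the unperturbed flow shows that, for small $s$, the map $\psi_{sW}$ is the time-$\tau$ map of a Hamiltonian
$$s\,u(t,\xi_tz)+O(|s||z|^{k+1}).\tag{2}$$
Put $F_u(z)=\int_0^\tau u(t,\xi_tz)\,dt$. The following lemma is in the spirit of Klingenberg and Takens [KT].

**Lemma 8.**

1. *As $W$ ranges over perturbations of degree 1, the vector $\frac{d}{ds}\big|_{s=0}\psi_{sW}(0)$ ranges over all of $\mathbb R^{2n}$.*
2. *If $W$ has degree 2, then $\psi_{sW}(0)=0$. For every polynomial $\mathcal P$ not vanishing identically on $\mathrm{Sp}(2n,\mathbb R)$, there is such a $W$ for which $s\mapsto\mathcal P(D\psi_{sW}(0))$ has nonzero Taylor series at $0$.*
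3. *If $W$ has degree 4, then $\psi_{sW}=\mathrm{id}+sX_{F_u}+O(|z|^4)$.*

*Proof.* Part 3 is immediate from (2). In part 1 the derivative is the constant vector $X_{F_u}$. By (1), no nonzero vector is annihilated by all the linear forms $F_u$, so every linear form occurs.

For part 2, formula (2) shows that $0$ is fixed and that $D\psi_{sW}(0)=G_u(s)$ for small $s$. Here $G_u(s)$ is the time-$\tau$ map of the quadratic Hamiltonian $s\,u(t,\xi_tz)$. This matrix is defined and real-analytic for all $s\in\mathbb R$. So it suffices to find $u$, however large, with $\mathcal P(G_u(1))\ne0$.

Fix $0<t_1<t_2<\dots<\tau$. Let $\mathcal H_j$ be the group of time-one maps of the Hamiltonians $u_j\circ\xi_{t_j}$, where $u_j$ ranges over quadratic forms on $\mathbb R^n$. By (1), there are linear symplectic coordinates in which $\mathcal H_j$ and $\mathcal H_{j+1}$ are the groups
$$\left\{\begin{pmatrix}1&0\\ B&1\end{pmatrix}:B=B^T\right\},\qquad\left\{\begin{pmatrix}1&B\\0&1\end{pmatrix}:B=B^T\right\}.$$
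These two groups generate $\mathrm{Sp}(2n,\mathbb R)$.

The Zariski closures $Z_r$ of the products $\mathcal H_r\cdots\mathcal H_1$ are irreducible and increasing. Their dimensions are bounded, so $Z_r=Z_{r+1}$ for some $r$. This set is invariant under left multiplication by both $\mathcal H_r$ and $\mathcal H_{r+1}$, so it is the whole group. Thus $\mathcal P$ is nonzero at some element of $\mathcal H_r\cdots\mathcal H_1$.

That element is the limit of $G_u(1)$ for $u=\sum_j b_j(t)u_j(x)$, where the $b_j\ge0$ are bump functions of integral one concentrating at $t_j$. Sufficiently concentrated bumps give the required $u$. ∎

## 5. Proof of Theorem 2

### 5.1. Equations for one exceptional orbit

Let $O$ be an exceptional orbit in the regular level $\Sigma_{V_0,h_0}$. Choose $\zeta_0$ and $S$ as in Section 4. If $O$ is a symmetric connecting orbit, we may assume that $R\zeta_0$ comes after $\zeta_0$, by exchanging these points before choosing the chart. All objects below are defined near $z=0$ and depend smoothly on $(V,h)$ near $(V_0,h_0)$.

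Suppose $O$ is symmetric. Define $\rho_+:S\to S$ by flowing forward along $O$ to $RS$ and then applying $R$. By reversibility, $\rho_+$ is an antisymplectic involution. A point is fixed exactly when its orbit has zero momentum halfway to $RS$. So $\operatorname{Fix}\rho_+$ is obtained by transporting to $S$ a piece of the $n$-manifold $\{p=0,\ V=h\}$, to which the flow is nowhere tangent. It is a Lagrangian disc depending smoothly on $(V,h)$.

If $O$ is also periodic, define $\rho_-$ in the same way using the backward flow. The return map is then $P=\rho_-\circ\rho_+$.

There are four types of orbit.

* **I. Nonsymmetric periodic.** We use the return map $P$.
* **II. Symmetric periodic.** Put $\Lambda^\pm=\operatorname{Fix}\rho_\pm$.
* **III. Nonsymmetric connecting.** Let $\Lambda^-$ and $\Lambda^s$ be the Lagrangian discs in $S$ obtained by transporting along $O$ the local unstable manifold of $\gamma_-$ and the local stable manifold of $\gamma_+$. Put $\Lambda^+=\Lambda^s$.
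* **IV. Symmetric connecting.** Define $\Lambda^-$ as in III and put $\Lambda^+=\operatorname{Fix}\rho_+$. By reversibility, the stable disc is $\Lambda^s=\rho_+(\Lambda^-)$.

In type I, put $z(w)=w\in\mathbb R^{2n}$ and $C(V,h,w)=P(w)-w$.

In the other types, write each disc as a graph over its unperturbed tangent space at $0$. This gives a parametrization $z(w)$, $w\in\mathbb R^n$, of $\Lambda^-$. It also gives submersions $e^+$ and $e^s$ to $\mathbb R^n$ whose zero sets are $\Lambda^+$ and $\Lambda^s$. Each of these maps is determined by the corresponding disc. Put $C(V,h,w)=e^+(z(w))$.

In all types, $C=0$ expresses the existence of a nearby orbit of the same type, and $C$ has as many components as $w$. We add one scalar equation $\sigma=0$, expressing that the orbit is exceptional for the same reason as $O$:
$$\sigma(V,h,w)=\begin{cases}\Delta\big(DP(z(w))\big)&\text{if $O$ is periodic with }\Delta=0,\\ \det A&\text{if $O$ is periodic with }\Delta\ne0,\\ \det\partial_w\big(e^s(z(w))\big)&\text{if $O$ is connecting.}\end{cases}$$
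In the second line, $A$ is the twist matrix of the germ of $P$ at $z(w)$, with source and target translated to the origin.

**Lemma 9.** *There is a tuple $W$ of $\dim w+1$ perturbations from Section 4 such that $s\mapsto(C,\sigma)(V_0+s\cdot W,h_0,0)$ is finite.*

*Proof.* By Lemma 7, the closure of $O$ passes over the support of a perturbation only between $S$ and $S'$ and, if $O$ is symmetric, between $RS'$ and $RS$. The transition map of the second passage is $RT_W^{-1}R$. Hence a small perturbation leaves $\Lambda^-$ and $\rho_-$ unchanged, and acts by
$$P\mapsto P\circ\psi_W\ \ \text{(type I)},\qquad \rho_+\mapsto\psi_W^{-1}\circ\rho_+\circ\psi_W,\qquad\Lambda^+\mapsto\psi_W^{-1}(\Lambda^+).\tag{3}$$

By (3) and Lemma 8(1), there are $\dim w$ perturbations of degree 1 with respect to which the derivative of $C$ is invertible. Perturbations of degree 2 or 4 preserve the orbit, so $C$ vanishes identically along them. By (F1), it remains to find one such perturbation along which $\sigma$ has nonzero Taylor series.

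*Resonances and tangencies.* We use degree 2. Write $G=D\psi_{sW}(0)$, $r_\pm=D\rho_\pm(0)$ and $\ell^-=T_0\Lambda^-$. By (3), up to a smooth nonvanishing factor, $\sigma$ is the following polynomial in $G\in\mathrm{Sp}(2n,\mathbb R)$:
$$\begin{array}{ll}\text{I: }\ \Delta(LG),&\qquad\text{II: }\ \Delta(r_-G^{-1}r_+G),\\[2pt] \text{III: }\ \det[\ell^-,\,G^{-1}T_0\Lambda^s],&\qquad\text{IV: }\ \det[\ell^-,\,G^{-1}r_+G\,\ell^-].\end{array}$$
In the determinants, $\ell^-$ and $T_0\Lambda^s$ stand for fixed bases of these spaces. By Lemma 8(2), we only need to check that each polynomial is nonzero.

This is clear in I. In III it follows from the transitivity of the symplectic group on Lagrangian subspaces.

A linear antisymplectic involution is determined by its eigenspaces, which form a pair of transverse Lagrangians. So all such involutions are symplectically conjugate (cf. [Be]), and $G^{-1}r_+G$ can be any of them.

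In II, choose linear symplectic coordinates with $r_-(x,y)=(x,-y)$. Let $\Omega$ be a product of rotations of the planes $(x_j,y_j)$ with $\Delta(\Omega)\ne0$. Then $r_-\Omega$ is an antisymplectic involution, and we take $G^{-1}r_+G=r_-\Omega$.

In IV, choose coordinates with $\ell^-=\{y=0\}$, and take the involution $(x,y)\mapsto(y,x)$.

*Degenerate twist.* We use degree 4. Fix $t_0\in(0,\tau)$. The kernel of $\xi_{t_0}$ is Lagrangian, so it contains none of the symplectic planes $E_j$. Hence there is a linear form $l$ on $\mathbb R^n$ such that $l\circ\xi_{t_0}$ is nonzero on every $E_j$. On $E^c$ we then have
$$l\circ\xi_{t_0}=\sum_{j=1}^m c_j\sqrt{I_j}\cos2\pi(\theta_j-\theta_j^0),\qquad c_j\neq0 .$$
The $\theta$-average of its fourth power is
$$\tfrac38\sum_jc_j^4I_j^2+\tfrac32\sum_{i<j}c_i^2c_j^2I_iI_j .$$
The Hessian of this function has entries $\frac34c_i^2c_j^2(2-\delta_{ij})$. It is invertible, because every eigenvalue of the matrix $(2-\delta_{ij})$ is $2m-1$ or $-1$.

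Take $u=b(t)\,l(x)^4$, with $b$ a bump of integral one concentrated near $t_0$. Then the Hessian $A'$ of the $\theta$-average of $F_u|_{E^c}$ is still invertible. In type I, property (T) and Lemma 8(3) give $\sigma=\det(A+sA')$.

In type II, the perturbed return map is
$$P\circ(\rho_+\psi_{sW}^{-1}\rho_+)\circ\psi_{sW}=P\circ\big(\mathrm{id}+sX_{F_u\circ r_++F_u}+O(|z|^4)\big).$$
The two contributions have the same sign, because inversion and antisymplectic conjugation each change the sign of the Hamiltonian. Since $r_+Lr_+=L^{-1}$ and the multipliers are simple, $r_+$ preserves each plane $E_j$ and its action $I_j$. So $F_u\circ r_+$ and $F_u$ have the same $\theta$-average, and $\sigma=\det(A+2sA')$.

In both types, $\sigma$ is a nonzero polynomial in $s$. ∎

### 5.2. Two exceptional orbits

Let $O_1$ and $O_2\notin\{O_1,RO_1\}$ be exceptional orbits in the regular level $\Sigma_{V_0,h_0}$. We may order them so that $O_2\not\subset\widehat{O_1}$. Indeed, if this inclusion holds, then $O_1$ is connecting and $O_2$ is periodic, and we exchange them.

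Apply Lemma 7 to $O_1$ with $\mathcal K=\widehat{O_1}$, and to $O_2$ with $\mathcal K=\widehat{O_2}\cup\widehat{O_1}$. Form the system
$$\Phi(V;h,w_1,w_2)=\big((C_1,\sigma_1)(V,h,w_1),\ (C_2,\sigma_2)(V,h,w_2)\big).$$
Counting the energy, it has $e=1+\dim w_1+\dim w_2$ unknowns and $e+1$ equations.

Take the perturbations given by Lemma 9 for both orbits. Those for $O_2$ are supported away from $\pi(\widehat{O_1})$, so for small parameters they do not affect $(C_1,\sigma_1)$. By (F2), the combined germ is finite. By Lemma 6, there is a thin set containing every $V$ near $V_0$ for which $\Phi$ has a zero near $(h_0,0,0)$.

### 5.3. Countably many systems suffice

A hyperbolic periodic orbit continues over a neighbourhood of $(V,h)$, together with smooth parametrizations of its local stable and unstable manifolds. The space of tuples ($V$, $h$, periodic point, period) is second countable. So countably many such families contain all hyperbolic periodic orbits of all potentials. Fix such a list of families.

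A *marking* of an exceptional orbit consists of:

* its type, the reason it is exceptional, and a point $\zeta$ on it;
* its minimal period, if it is periodic;
* a time at which the orbit of $\zeta$ reaches $R\zeta$, if it is symmetric (taken within one period in type II);
* if it is connecting, for each of $\gamma_\pm$: a family in the list, a parameter value on the corresponding local invariant manifold, and the flow time from that point to $\zeta$.

A *configuration* is a regular pair $(V,h)$ with two marked exceptional orbits $O_1$ and $O_2\notin\{O_1,RO_1\}$. Give types, reasons and family indices the discrete topology. Then configurations form a second countable space.

Call a configuration *adapted* if its ordering and marked points are chosen as in 5.1 and 5.2. Every potential violating Theorem 2 occurs in an adapted configuration.

For any configuration close to a given adapted one, the two orbits cross the given sections near $z=0$. In types II–IV they cross on the continued discs $\Lambda^\pm$. They therefore yield a zero of the same system $\Phi$ near $(h_0,0,0)$.

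Thus each adapted configuration has a neighbourhood whose potentials lie in one thin set. Countably many of these neighbourhoods cover all adapted configurations. This proves Theorem 2. ∎

## 6. Proof of Theorem 3

The strategy is to reduce the number of elliptic directions to one and then use twist-map theory. It comes from Arnaud [A] and Herman, and was used for geodesic flows by Contreras [Co]. The planar case goes back to Zehnder [Z]. We give a full proof under our hypotheses.

Let $\mathcal O$ be an open neighbourhood of $\gamma$ in the level. Remove from it one point of each exceptional orbit. Then **no orbit contained in $\mathcal O$ is exceptional**.

Among the nonhyperbolic periodic orbits contained in $\mathcal O$, choose one with the least number $m\ge1$ of pairs of multipliers on the unit circle. Let $P$ be its first-return map to a small section, and let $A$ be its twist matrix, which is invertible.

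### Step 1. Restriction to a centre manifold

Put $P$ in Birkhoff normal form. The truncated normal form preserves $E^c$, since the hyperbolic variables enter $\langle Q\rangle$ only through the products $\eta_j^+\eta_j^-$. So a $C^{10}$ local centre manifold is the graph over $E^c$ of a function that is $O(|z|^4)$.

The symplectic form induced on it is the standard one up to $O(|z|^6)$. Moser's argument gives Darboux coordinates that agree with the graph coordinates to third order. In these coordinates the restriction $f$ of $P$ is a $C^5$ symplectic germ of $\mathbb R^{2m}$ with the same 3-jet as
$$(\theta,I)\mapsto(\theta+\alpha+AI,\ I).$$

Near $0$, the action of $DP$ on the normal bundle of the centre manifold is close to a fixed hyperbolic matrix. By the cone criterion, products of such matrices are hyperbolic. Hence, for a periodic orbit of $f$ that stays close to $0$, the multipliers of modulus one are the same for $f$ and for $P$.

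### Step 2. Rescaling

Rescale Cartesian coordinates by $N^{1/2}$, where $N$ is a large integer. Thus we put $x=\theta$ and $y=NI$. The remainder becomes $O(N^{-3/2})$ in the $C^1$ norm on bounded sets. So on compact subsets of $\mathbb T^m\times(0,\infty)^m$,
$$f(x,y)=(x+\alpha+N^{-1}Ay,\ y)+O_{C^1}(N^{-3/2}).$$
The derivative of the main term is a constant matrix of norm $1+O(1/N)$. The discrete Gronwall inequality gives
$$f^N(x,y)=(x+N\alpha+Ay,\ y)+O_{C^1}(N^{-1/2}).$$
In the original coordinates, all intermediate iterates stay within $O(N^{-1/2})$ of the fixed point.

Let $N\to\infty$ along a sequence of **primes** for which $N\alpha$ converges to some $\beta\in\mathbb T^m$. The open cone $A\big((0,\infty)^m\big)$ contains arbitrarily large balls. So there is $y_0$ with $\beta+Ay_0=0$ in $\mathbb T^m$ and
$$\{y:|A(y-y_0)|\le5\}\subset(0,\infty)^m .$$
Translate $y_0$ to $0$. Suitable lifts $g_N$ of $f^N$ then converge in $C^1$ to $(x,y)\mapsto(x+Ay,y)$ on $\mathbb R^m\times\{|Ay|\le5\}$.

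The form $\sum I_j\,d\theta_j$ extends smoothly to a ball around the fixed point, so $f$ is exact symplectic. Iteration, rescaling and translation in $y$ preserve exactness. Write $(x',y')=g_N(x,y)$. For large $N$, the pair $(x,x')$ is a system of coordinates whose range contains $\{|x'-x|\le4\}$. On this set there is a generating function $\Gamma_N$ with
$$y=-\partial_1\Gamma_N,\qquad y'=\partial_2\Gamma_N,\qquad\Gamma_N(x+k,x'+k)=\Gamma_N(x,x')\quad(k\in\mathbb Z^m).$$
After adding constants,
$$\Gamma_N\longrightarrow\Gamma_\infty=\tfrac12A^{-1}(x'-x)\cdot(x'-x)\quad\text{in }C^2.\tag{4}$$

Fix a large $N$. The critical points of $\Theta(x)=\Gamma_N(x,x)$ on $\mathbb T^m$ correspond to fixed points of $g_N$. These have minimal period $N$ under $P$, because $N$ is prime and $0$ is an isolated fixed point of $P$. Their flow orbits lie in $\mathcal O$, so they are not exceptional. In particular, $1$ is not an eigenvalue of $Dg_N$ at these points.

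### Step 3. We have $m=1$

At a critical point of $\Theta$, let $a=\partial_{11}\Gamma_N$, $b=\partial_{12}\Gamma_N$ and $c=\partial_{22}\Gamma_N$. The linearized dynamics is the recurrence
$$b\,v_{k+1}+(a+c)v_k+b^Tv_{k-1}=0 .$$
Therefore
$$\det(\lambda-Dg_N)=\frac{\lambda^m\det\mathcal D(\lambda)}{\det b},\qquad\mathcal D(\lambda)=a+c+\lambda b+\lambda^{-1}b^T.\tag{5}$$
Since $\mathcal D(1)=\operatorname{Hess}\Theta$, Step 2 shows that $\Theta$ is a Morse function. By the Morse inequalities on $\mathbb T^m$, it has critical points of every index $i\in\{0,\dots,m\}$.

Let $\nu$ be the number of negative eigenvalues of $A$. By (4), $b$ is close to $-A^{-1}$ and $\mathcal D(-1)$ is close to $4A^{-1}$. At a critical point of index $i$ this has two consequences.

* If $i\ne\nu$, then $Dg_N$ has an eigenvalue on the unit circle. Indeed, $\mathcal D(\lambda)$ is Hermitian for $|\lambda|=1$. It has index $i$ at $\lambda=1$ and index $\nu$ at $\lambda=-1$, so it is singular somewhere in between.
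* If $i+m+\nu$ is odd, then $Dg_N$ has a real eigenvalue greater than $1$. Indeed, by (5) the sign of $\det(1-Dg_N)$ is $(-1)^{i+m+\nu}$.

Suppose $m\ge2$. If $m$ is even, choose $i=\nu\pm1$ in $\{0,\dots,m\}$. If $m$ is odd, then $m\ge3$, and we can choose $i=\nu\pm2$ in $\{0,\dots,m\}$. In either case both consequences apply.

By Step 1, we obtain a periodic orbit in $\mathcal O$ with at least one, but fewer than $m$, pairs of multipliers on the unit circle. This contradicts the choice of $m$. Hence $m=1$.

### Step 4. A transverse cycle

We use the following theorem of Aubry–Mather theory [Ba, §§3 and 5].

> Let $\Gamma\in C^2(\mathbb R^2)$ satisfy $\Gamma(x+1,x'+1)=\Gamma(x,x')$ and $\partial_{12}\Gamma\le-\epsilon<0$. Let $x^-<x^+$ be consecutive global minimum points of $\Gamma(x,x)$. Then there is a sequence $x_k\in(x^-,x^+)$, $k\in\mathbb Z$, with $x_k\to x^\pm$ as $k\to\pm\infty$ and
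> $$\partial_2\Gamma(x_{k-1},x_k)+\partial_1\Gamma(x_k,x_{k+1})=0 .$$

Changing the sign of the generating function affects neither this recurrence nor (5). So we may assume $A>0$. Let $\chi$ be a fixed cutoff, equal to $1$ on $[-2,2]$ and supported in $(-4,4)$. By (4), for large $N$ the theorem applies to
$$\Gamma=\Gamma_\infty+\chi(x'-x)(\Gamma_N-\Gamma_\infty),$$
which satisfies $\Gamma(x,x)=\Theta(x)$.

Since $\Theta$ is Morse, we can list its global minimum points over one period as $x^0<x^1<\dots<x^r=x^0+1$. At each of them, (5) gives $\det(1-Dg_N)=\Theta''/b<0$. So they are hyperbolic fixed points of $g_N$. By Step 1, they give hyperbolic periodic orbits $\gamma^0,\dots,\gamma^r=\gamma^0$ of the flow.

The sequence joining $x^j$ to $x^{j+1}$ has steps smaller than $1$, and in that region $\Gamma=\Gamma_N$. It therefore defines an orbit of $g_N$, and hence a connecting orbit of the flow from $\gamma^j$ to $\gamma^{j+1}$. This orbit is contained in $\mathcal O$, so it is not exceptional. That is, it is transverse in the full energy level.

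We have found a cycle of transverse connecting orbits in $\mathcal O$. By the inclination lemma, $\gamma^0$ has a transverse homoclinic orbit in $\mathcal O$. This proves Theorem 3 and completes the proof of Theorem 1. ∎
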